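\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\zoo}{\{0,1\}}
\newcommand{\GIP}{\mathrm{GIP}}
\newcommand{\DISJ}{\mathrm{DISJ}}
\newcommand{\UDISJ}{\mathrm{UDISJ}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\ball}[1]{\binom{k}{\mathord{\leq}#1}}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{P}}

\begin{document}

\title[Inner Product and Set Disjointness: A Short Proof]{Inner Product and Set Disjointness with Many Parties: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Podolskii and Sherstov proved that inner product and set disjointness have randomized number-on-the-forehead complexity $\Theta(1+\log n/\log\lceil1+k/\log n\rceil)$ for any number of parties $k\geq\log n$. We give a short, self-contained proof of their theorem. Both lower bounds follow from one discrepancy estimate, which we obtain from the Cauchy--Schwarz inequality, a calculation on a single row of the input, and a union bound. The proof uses no polynomial approximation and no earlier communication lower bound.
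\end{abstract}

\maketitle

\section{Introduction}

In the \emph{number-on-the-forehead} model of Chandra, Furst, and Lipton~\cite{CFL}, $k$ players wish to evaluate a function $F$ of a matrix $X\in\zoo^{n\times k}$. Player $j$ sees every column except the $j$th. The players share a random string and take turns broadcasting bits. We write $R_\epsilon(F)$ for the least worst-case number of bits with which they can evaluate $F$ on each input with error probability at most $\epsilon$.

Two central problems in this model concern the all-ones rows of $X$. \emph{Generalized inner product} asks whether their number is odd, and \emph{set disjointness} asks whether it is zero:
\[
\GIP_{n,k}(X)=\bigoplus_{i=1}^n\bigwedge_{j=1}^kX_{i,j},\qquad
\DISJ_{n,k}(X)=\neg\bigvee_{i=1}^n\bigwedge_{j=1}^kX_{i,j}.
\]
For inner product, Babai, Nisan, and Szegedy~\cite{BNS} proved a lower bound of $\Omega(n/4^k)$, and Grolmusz~\cite{Gro} gave a protocol of cost $O(k\lceil n/2^k\rceil)$. Set disjointness turned out to be harder to analyze. Lee and Shraibman~\cite{LS} and Chattopadhyay and Ada~\cite{CA} obtained lower bounds for up to about $\log\log n$ players. Sherstov~\cite{She12,She14} later proved bounds of $\Omega(n/4^k)^{1/4}$ and $\Omega(\sqrt n/(2^kk))$, and Rao and Yehudayoff~\cite{RY} simplified his argument. None of these lower bounds says anything for $k\geq\log n$. That range was settled by Podolskii and Sherstov~\cite{PS}.

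\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{PS}.

\begin{thm}[Podolskii and Sherstov]\label{thm:main}
Let $n,k\geq2$ and $k\geq\log n$. Then both $R_{1/3}(\GIP_{n,k})$ and $R_{1/3}(\DISJ_{n,k})$ are
\[
\Theta\left(\frac{\log n}{\log\left\lceil1+\frac{k}{\log n}\right\rceil}+1\right).
\]
The upper bounds are attained by simultaneous protocols.
\end{thm}

\noindent The assumption $n,k\geq2$ excludes only degenerate cases: a lone player sees nothing, and a single row is handled with two bits.

The difficult part of Theorem~\ref{thm:main} is the lower bound for set disjointness. The proof in~\cite{PS} starts from Sherstov's discrepancy bound for an XOR of disjointness instances~\cite[Theorem~4.2]{She12}. It transfers that bound to a symmetric distribution and then to protocols with few speakers, each time by a statistical distance argument. Finally, it converts protocols into polynomials and applies the approximate degree bound of Nisan and Szegedy~\cite{NS}. Inner product is given its own proof, based on~\cite{BNS}.

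The last of these steps can be bypassed by applying~\cite[Theorem~4.3]{PS} to a single instance, but that shortcut still relies on Sherstov's bound and on both transfers. We replace the whole chain with a direct proof of the following inequality. Here $\UDISJ_{n,k}$, or \emph{unique set disjointness}, is $\DISJ_{n,k}$ under the promise that at most one row is all ones.

\begin{thm}\label{thm:udisj}
For all $n,k\geq2$, the quantity $R=R_{1/3}(\UDISJ_{n,k})$ satisfies
\[
32^R\ball{R}\geq\frac n{324}.
\]
\end{thm}

\noindent Under the promise, inner product is the negation of set disjointness, so Theorem~\ref{thm:udisj} gives both lower bounds in Theorem~\ref{thm:main}. It is designed for large $k$ and does not recover the polynomial lower bounds known for small $k$. The separate result of~\cite{PS} on a $\mathrm{MOD}_3$ function is not treated here.

\subsection{Our techniques}

We take two ideas for the lower bound from~\cite{PS}. A transcript of $\ell$ bits involves at most $\ell$ speakers, and the rows of a hard input should therefore have about $\ell$ zeros at most. As in~\cite{BNS}, we eliminate the speakers one at a time by the Cauchy--Schwarz inequality. As in~\cite{She12,RY}, the last column is uniformly random, the other columns have a unique common element, and each Cauchy--Schwarz step makes a conditionally independent copy of a column. Averaging over one column so that only collisions survive is familiar from~\cite{LS,CA}. Iterated conditional copying also underlies the cube measures of Host and Kra~\cite{HK}.

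The simplification comes from keeping the \emph{rows independent}. In~\cite{She12,RY}, uniqueness of the common element is built into the distribution. The analysis is an induction on the number of players, which must carry an XOR of many instances of varying sizes. We let each row be all ones in the first $k-1$ columns independently with probability $1/n$, and we move the uniqueness requirement into the function being tested. Conditional copying preserves independence of the rows. We can therefore perform all the Cauchy--Schwarz steps at once and then study a single row.

These steps produce $2^\ell$ correlated matrices. The discrepancy is controlled by the probability that each of them shares its all-ones row with another. The calculation on a single row shows that such sharing is unlikely, and a union bound finishes the proof.

For the upper bounds we claim no new idea. The protocol is Grolmusz's~\cite{Gro}, randomized as in~\cite{PS}, and we include it for completeness.

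Section~\ref{sec:prelim} fixes notation and records two elementary facts. Section~\ref{sec:udisj} proves Theorem~\ref{thm:udisj}, and Section~\ref{sec:main} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General}

Logarithms are binary, and $\ones$ is an all-ones string whose length is clear from the context. We write $\ball{\ell}=\sum_{i\leq\ell}\binom ki$. Throughout, $n,k\geq2$ and
\[
q=\left\lceil1+\frac k{\log n}\right\rceil,\qquad\lambda=\frac{\log n}{\log q}.
\]
Thus $q\geq2$ and $q^\lambda=n$, and the bound in Theorem~\ref{thm:main} is $\Theta(\lambda+1)$.

\begin{fact}\label{fact:binom}
\textup{(i)} For every integer $\ell\geq0$, we have $\ball{\ell}\leq(4q)^\ell\sqrt n$.

\textup{(ii)} If $k\geq\log n$, then $\ball{\ell}\geq n$ for some positive integer $\ell=O(\lambda+1)$.
\end{fact}

\begin{proof}
(i) By the binomial theorem,
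\[
(4q)^{-\ell}\ball{\ell}\leq\left(1+\frac1{4q}\right)^k\leq e^{k/(4q)}\leq e^{(\log n)/4}\leq\sqrt n.
\]

(ii) If $q\leq16$, take $\ell=k\leq15\log n\leq60\lambda$. Otherwise take $\ell=\lceil2\lambda\rceil$. Since $2\lambda<\frac12\log n$ and $\log n\geq1$, we have $\ell\leq\log n$. Hence $k/\ell\geq q-2\geq\sqrt q$, and $\binom k\ell\geq(k/\ell)^\ell\geq q^\lambda=n$.
\end{proof}

\subsection{Multiparty communication}

In a deterministic protocol, the bits sent so far determine who speaks next, and the complete transcript determines the output. A randomized protocol is a probability distribution on deterministic ones. It is \emph{simultaneous} if each message depends only on the sender's view of the input and on the shared randomness. Its cost is then the total length of the messages. For a partial function, correctness is required only on the domain.

\subsection{Cylinder intersections}

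For $S\subseteq\{1,\dots,k\}$, an \emph{$S$-cylinder intersection} is a product $\chi=\prod_{j\in S}\chi_j$, where $\chi_j\colon\zoo^{n\times k}\to\zoo$ does not depend on column $j$.

\begin{fact}[cf.~\cite{BNS,PS}]\label{fact:cyl}
The output of a deterministic protocol of cost $c$ is a sum of at most $2^c$ functions, each an $S$-cylinder intersection for some $S$ with $|S|\leq c$.
\end{fact}

\begin{proof}
Fix a transcript, and let $S$ be the set of players who speak in it. An input produces this transcript if and only if every $j\in S$ would send the bits attributed to $j$, given the preceding bits. The condition for player $j$ does not involve column $j$. Now sum over the at most $2^c$ transcripts with output~$1$.
\end{proof}

\section{Unique set disjointness}\label{sec:udisj}

In this section we prove Theorem~\ref{thm:udisj}. We write the input as $X=(Y,x)$, where $x$ is the last column and $Y=(y_1,\dots,y_{k-1})$ consists of the others. The integer $\ell\in\{1,\dots,k-1\}$ will bound the number of speakers among the first $k-1$ players.

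\begin{defn}\label{def:dist}
Let $\nu_0$ be the distribution on $\zoo^{k-1}$ that gives probability $1/n$ to $\ones$ and divides the remainder equally among the strings with at least one and at most $\ell$ zeros. The rows of $Y$ are drawn independently from $\nu_0$. The column $x$ is uniform and independent of $Y$.
\end{defn}

\noindent Let $\beta$ be the probability of each string with between $1$ and $\ell$ zeros, and put
\[
\eta=\frac{2^\ell}n\ball{\ell}.
\]
Since $\beta\geq(1-1/n)/\ball{\ell}$ and $n\geq2$, we have
\begin{equation}\label{eq:beta}
2^{-(\ell-1)}\beta\geq\frac1{\eta n}.
\end{equation}

\subsection{Conditional copies}

Starting from $Y_0=Y$, we define random matrices
\[
Y_j=(y_1^0,y_1^1,\dots,y_j^0,y_j^1,\,y_{j+1},\dots,y_{k-1}),\qquad j=1,\dots,\ell.
\]
To pass from $Y_{j-1}$ to $Y_j$, put $y_j^0=y_j$ and draw a fresh sample $y_j^1$ from the conditional distribution of $y_j$ given all the other columns of $Y_{j-1}$. This is done independently of $x$. Each $z\in\zoo^j$ selects an $n\times(k-1)$ submatrix of $Y_j$, namely,
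\[
Y^z=(y_1^{z_1},\dots,y_j^{z_j},\,y_{j+1},\dots,y_{k-1}).
\]

Suppose that the rows of $Y_{j-1}$ are independent, each with distribution $\nu_{j-1}$. Then the conditional distribution of $y_j$ is a product over the rows, whose $i$th factor depends only on row $i$. So the rows of $Y_j$ are again independent, each with distribution
\begin{equation}\label{eq:rec}
\nu_j(w,a,b,u)=\frac{\nu_{j-1}(w,a,u)\,\nu_{j-1}(w,b,u)}{\nu_{j-1}(w,0,u)+\nu_{j-1}(w,1,u)},
\end{equation}
where $w\in\zoo^{2(j-1)}$, $a,b\in\zoo$, $u\in\zoo^{k-1-j}$, and $0/0=0$. In particular, the random sets
\[
T_i=\{z\in\zoo^\ell:\text{row $i$ of $Y^z$ is all ones}\},\qquad i=1,\dots,n,
\]
are independent. The next lemma says that the first element of $T_i$ costs a factor of $1/n$ in probability, and each further element a factor of $\eta$.

\begin{lem}\label{lem:row}
For every $i$ and every nonempty $T\subseteq\zoo^\ell$,
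\[
\Prob[T_i=T]\leq\frac{\eta^{|T|-1}}n.
\]
\end{lem}

\begin{proof}
For $w=(w_1^0,w_1^1,\dots,w_j^0,w_j^1)\in\zoo^{2j}$, put $t(w)=\prod_{h=1}^j(w_h^0+w_h^1)$, with the empty product equal to $1$. We show by induction on $j=0,\dots,\ell$ that for all $w\in\zoo^{2j}$,
\begin{align}
\nu_j(w,u)&=2^{-j}\beta&&\text{if $u$ has at least $1$ and at most $\ell-j$ zeros,}\label{eq:flat}\\
\nu_j(w,\ones)&\leq\eta^{t(w)-1}/n&&\text{if $t(w)\geq1$.}\label{eq:rare}
\end{align}
For $j=0$, both hold by the definition of $\nu_0$. Let $j\geq1$.

If $u$ is as in~\eqref{eq:flat}, then $(0,u)$ and $(1,u)$ each have between $1$ and $\ell-j+1$ zeros. All four terms on the right of~\eqref{eq:rec} therefore equal $2^{-(j-1)}\beta$, which proves~\eqref{eq:flat}.

For~\eqref{eq:rare}, fix $w\in\zoo^{2(j-1)}$ with $t=t(w)\geq1$. By the inductive hypothesis and~\eqref{eq:beta},
\[
p_1:=\nu_{j-1}(w,1,\ones)\leq\frac{\eta^{t-1}}n,\qquad
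p_0:=\nu_{j-1}(w,0,\ones)=2^{-(j-1)}\beta\geq\frac1{\eta n}.
\]
Appending $01$ or $10$ to $w$ leaves $t$ unchanged, appending $11$ doubles it, and appending $00$ makes it zero. Thus~\eqref{eq:rare} follows from
\begin{align*}
\nu_j(w,0,1,\ones)=\nu_j(w,1,0,\ones)&=\frac{p_0p_1}{p_0+p_1}\leq p_1\leq\frac{\eta^{t-1}}n,\\
\nu_j(w,1,1,\ones)&=\frac{p_1^2}{p_0+p_1}\leq\frac{p_1^2}{p_0}\leq\frac{\eta^{2t-1}}n.
\end{align*}

Finally, if $T_i$ is nonempty, then row $i$ of $Y_\ell$ has the form $(w,\ones)$, and $T_i=\prod_{h=1}^\ell\{b:w_h^b=1\}$. Hence $T_i$ determines $w$, and $|T_i|=t(w)$. The lemma is now~\eqref{eq:rare} with $j=\ell$.
\end{proof}

\subsection{$\ell$-discrepancy}

Define
\[
f(Y,x)=\begin{cases}
(-1)^{x_i}&\text{if row $i$ is the only all-ones row of $Y$,}\\
0&\text{if $Y$ has no all-ones row or more than one.}
\end{cases}
\]
Then $\UDISJ_{n,k}=1$ wherever $f=1$, and $\UDISJ_{n,k}=0$ wherever $f=-1$. We show that $f$ has little correlation with any transcript that has few speakers.

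\begin{thm}\label{thm:disc}
Let $\chi$ be an $S$-cylinder intersection with $|S\setminus\{k\}|\leq\ell$. Then under the distribution of Definition~\textup{\ref{def:dist}},
\[
\left|\Exp[f(Y,x)\chi(Y,x)]\right|\leq2^\ell\sqrt\eta.
\]
\end{thm}

\begin{proof}
We may assume that $\eta\leq1$, since otherwise the bound is trivial. Both $f$ and the distribution are symmetric in the first $k-1$ columns, so we may also assume that $\chi=\chi_1\cdots\chi_\ell\,\chi_k$, where some factors may be identically $1$. For $j=0,\dots,\ell$, put
\[
g_j=f\,\chi_k\prod_{h=j+1}^\ell\chi_h,\qquad
A_j=\Exp\prod_{z\in\zoo^j}g_j(Y^z,x).
\]
The quantity to be bounded is $|A_0|$.

Fix $j\geq1$, and let $W$ consist of $x$ and all the columns of $Y_{j-1}$ other than $y_j$. We have $A_{j-1}=\Exp[HG]$, where
\[
H=\prod_{z\in\zoo^{j-1}}\chi_j(Y^z,x),\qquad G=\prod_{z\in\zoo^{j-1}}g_j(Y^z,x).
\]
The factor $H$ is a $0/1$-valued function of $W$. By the Cauchy--Schwarz inequality,
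\[
A_{j-1}^2=\bigl(\Exp\bigl[H\Exp[G\mid W]\bigr]\bigr)^2\leq\Exp\bigl[\Exp[G\mid W]^2\bigr]=A_j,
\]
where the last step holds because, given $W$, the columns $y_j^0$ and $y_j^1$ are independent copies of $y_j$. Writing $K=2^\ell$, we conclude that
\begin{equation}\label{eq:cs}
|A_0|^K\leq A_\ell=\Exp\prod_{z\in\zoo^\ell}f(Y^z,x)\,\chi_k(Y^z,x).
\end{equation}

Now fix $Y_\ell$ and average over $x$. The factors $\chi_k$ do not depend on $x$ and lie in $\zoo$. The product of the factors $f$ is zero unless every $Y^z$ has exactly one all-ones row, that is, unless the nonempty sets among $T_1,\dots,T_n$ partition $\zoo^\ell$. In that case the product equals $\prod_i(-1)^{|T_i|x_i}$, whose average is zero if some $|T_i|$ is odd. Therefore,
\[
A_\ell\leq\Prob\bigl[\text{the nonempty $T_i$ partition $\zoo^\ell$ into parts of even size}\bigr].
\]

Fix a partition of $\zoo^\ell$ into $r$ parts of even size, so that $r\leq K/2$. There are at most $n^r$ ways to assign its parts to distinct rows. By independence and Lemma~\ref{lem:row}, each assignment occurs with probability at most $\eta^{K-r}/n^r$. This partition thus arises with probability at most $\eta^{K-r}\leq\eta^{K/2}$. A set of size $K$ has at most $K^K$ partitions, so $A_\ell\leq(K\sqrt\eta)^K$. The theorem follows from~\eqref{eq:cs}.
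\end{proof}

\subsection{Lower bound}

It remains to sum over the transcripts of a protocol.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:udisj}}]
We have $R\geq1$ because $\UDISJ_{n,k}$ is not constant. Put $\ell=\min\{R,k-1\}$. Fix a protocol with cost $R$ and error at most $1/3$, and let $P(X)$ be the probability that it outputs $1$ on input $X$. Under Definition~\ref{def:dist},
\[
\Prob[f=1]=\Prob[f=-1]=\frac12\left(1-\frac1n\right)^{n-1}\geq\frac16.
\]
Since $P\geq2/3$ where $f=1$ and $P\leq1/3$ where $f=-1$, we get $\Exp[fP]\geq1/18$.

By Fact~\ref{fact:cyl}, $P$ is an average of sums of at most $2^R$ cylinder intersections, each satisfying the hypothesis of Theorem~\ref{thm:disc}. Hence
\[
\frac1{18}\leq\Exp[fP]\leq2^R\cdot2^\ell\sqrt\eta\leq\sqrt{\frac{32^R}n\ball{R}}.\qedhere
\]
\end{proof}

\section{Inner product and set disjointness}\label{sec:main}

Theorem~\ref{thm:main} is the conjunction of the two theorems in this section.

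\subsection{Lower bound}

Both problems inherit the bound for unique set disjointness.

\begin{thm}\label{thm:lower}
For all $n,k\geq2$, both $R_{1/3}(\GIP_{n,k})$ and $R_{1/3}(\DISJ_{n,k})$ are at least $(\lambda+1)/35$.
\end{thm}

\begin{proof}
On the domain of $\UDISJ_{n,k}$, that function equals both $\DISJ_{n,k}$ and $1-\GIP_{n,k}$. So it suffices to bound $R=R_{1/3}(\UDISJ_{n,k})$. By Theorem~\ref{thm:udisj} and Fact~\ref{fact:binom}(i),
\[
q^{\lambda/2}=\sqrt n\leq324\,(128q)^R\leq q^{17R},
\]
where the last step uses $q\geq2$ and $R\geq1$. Thus $\lambda+1\leq34R+1\leq35R$.
\end{proof}

\subsection{Upper bound}

The following argument is that of~\cite{Gro,PS}.

\begin{thm}[Podolskii and Sherstov]\label{thm:upper}
If $k\geq\log n$, then $\GIP_{n,k}$ and $\DISJ_{n,k}$ have simultaneous protocols with error at most $1/3$ and cost $O(\lambda+1)$.
\end{thm}

\begin{proof}
Take $\ell$ from Fact~\ref{fact:binom}(ii) and put $M=\ball{\ell}$. Since $M\geq k+1\geq3$, we have $n\leq M\leq5\lfloor M/3\rfloor$. The rows can therefore be split into at most five blocks of at most $M/3$ rows each.

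Consider one block. For $Z\subseteq\{1,\dots,k\}$, let $N(Z)$ count the rows of the block whose set of zero positions is exactly $Z$. The players want the parity of $N(\varnothing)$. They use the shared randomness to pick $Z=\{j_1<\dots<j_r\}$ uniformly among the $M$ sets of size at most $\ell$. Then $N(Z)=0$ with probability at least $2/3$.

Write $Z_h=\{j_1,\dots,j_h\}$. For $h=1,\dots,r$, player $j_h$ announces the parity of $N(Z_{h-1})+N(Z_h)$. This sum counts the rows whose zeros outside column $j_h$ are exactly at $Z_{h-1}$, so the player knows it. Modulo $2$, the announcements add up to $N(\varnothing)+N(Z)$, which gives the desired parity with probability at least $2/3$.

A majority vote over a constant number of parallel runs lowers the error for each block to $1/120$. Adding the results for the blocks modulo $2$ computes $\GIP_{n,k}$ with error at most $1/24$ and cost $O(\ell)$.

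For set disjointness, replace each row by zeros independently with probability $1/2$, using the shared randomness. The inner product of the resulting matrix is $0$ if $X$ has no all-ones row, and is a uniform bit otherwise. Run the inner product protocol in parallel on two independent such matrices, and output $1$ if both answers are $0$. The error is at most $1/4+2/24=1/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNS} L.~Babai, N.~Nisan, and M.~Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. 45 (1992), 204--232.

\bibitem{CFL} A.~K. Chandra, M.~L. Furst, and R.~J. Lipton, \emph{Multi-party protocols}, in Proc. 15th ACM Symposium on Theory of Computing, 1983, 94--99.

\bibitem{CA} A.~Chattopadhyay and A.~Ada, \emph{Multiparty communication complexity of disjointness}, arXiv:0801.3624, 2008.

\bibitem{Gro} V.~Grolmusz, \emph{The BNS lower bound for multi-party protocols is nearly optimal}, Inform. and Comput. 112 (1994), 51--54.

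\bibitem{HK} B.~Host and B.~Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

\bibitem{LS} T.~Lee and A.~Shraibman, \emph{Disjointness is hard in the multiparty number-on-the-forehead model}, Comput. Complexity 18 (2009), 309--336.

\bibitem{NS} N.~Nisan and M.~Szegedy, \emph{On the degree of Boolean functions as real polynomials}, Comput. Complexity 4 (1994), 301--313.

\bibitem{PS} V.~V. Podolskii and A.~A. Sherstov, \emph{Inner product and set disjointness: Beyond logarithmically many parties}, arXiv:1711.10661, 2017. Also ECCC Report TR17-184.

\bibitem{RY} A.~Rao and A.~Yehudayoff, \emph{Simplified lower bounds on the multiparty communication complexity of disjointness}, in Proc. 30th Conference on Computational Complexity, LIPIcs 33, 2015, 88--101.

\bibitem{She12} A.~A. Sherstov, \emph{The multiparty communication complexity of set disjointness}, in Proc. 44th ACM Symposium on Theory of Computing, 2012. Also ECCC Report TR11-145.

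\bibitem{She14} A.~A. Sherstov, \emph{Communication lower bounds using directional derivatives}, J. ACM 61 (2014). Also ECCC Report TR13-005.

\end{thebibliography}

\end{document}
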